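\documentclass[final,5p,times,twocolumn,nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\sth}{s_\text{th}}
\newcommand{\tth}{t_\text{th}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GeV}{\,\text{GeV}}
\renewcommand{\Im}{\text{Im}\,}
\renewcommand{\Re}{\text{Re}\,}
\newcommand{\disc}{\text{disc}\,}
\allowdisplaybreaks[1]

\begin{document}

\begin{frontmatter}

\title{Hadronic and partonic analyticity in $b\to s\ell\ell$ transitions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersive analyses of the charm loop in $b\to s\ell\ell$ transitions depend on the location of anomalous thresholds. So far, this location has been inferred from triangle diagrams, and the resulting partonic dispersion relations have been checked numerically at two-loop order. We determine the domain of analyticity for diagrams with any number of loops. For a massless strange quark, we prove that every partonic diagram obeys a dispersion relation along its unitarity cut alone, for any charm mass and any local operator. For a stable meson in the final state, we prove that all complex singularities can be confined to a compact region, which is filled by the anomalous thresholds of the triangle diagrams compatible with the normal thresholds. This region is optimal, and it contracts to the partonic branch point as the meson mass tends to zero. For $B\to K\ell\ell$, no diagram has a complex singularity within about $6\GeV^2$ of $q^2=0$, and for open-charm intermediate states none occurs for $\Re q^2\lesssim14\GeV^2$.
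\end{abstract}

\end{frontmatter}

\section{Introduction}

The interpretation of the tensions in $b\to s\mu\mu$ data, see Ref.~\cite{LHCb} for a recent measurement, hinges on the nonlocal form factors (FFs) generated by charm loops. These FFs can be calculated at spacelike photon virtuality $q^2$ by an operator product expansion (OPE). They are then continued to the physical region by dispersion relations or conformal expansions~\cite{KMPW,Bobeth,GvDV}, which requires knowledge of their singularities in the complex $q^2$ plane.

Since the $B$ meson can decay into on-shell intermediate states, these singularities include anomalous thresholds~\cite{Ciuchini,MHK}. For triangle diagrams their properties are known in detail~\cite{MHK,LMS,IMS}, and a conformal map can be adapted to a given set of anomalous cuts~\cite{GG}. On the partonic side, Hoferichter, Kubis, and Mutke~\cite{HKM} proposed that the two-loop diagrams of Ref.~\cite{AGV} also have the analytic structure of triangle diagrams. They fit triangle-based parameterizations to the discontinuities of the FF $F_2^{(7)}$, for $m_s=0$ and $m_c^2/m_b^2=0.1$, and verified the dispersion relations numerically. They also related the partonic anomalous threshold at $q^2=m_b^2$ to the complex ones of hadronic triangles. Two questions remain. Do the partonic dispersion relations hold exactly, and beyond two loops? And can more complicated hadronic diagrams be singular where no triangle is, for instance near the OPE region?

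Related questions were studied in axiomatic field theory. K\"all\'en and Wightman found the analyticity domain of off-shell three-point functions~\cite{KW}, which was invoked for $B$ decays in Ref.~\cite{DLZ}. Mass thresholds are incorporated by the Jost--Lehmann--Dyson (JLD) representation~\cite{JLD}, whose domain is the complement of the so-called admissible hyperboloids~\cite{BMS}. Oehme applied it to vertex functions and compared the outcome with perturbation theory~\cite{Oehme}. The geometry that we encounter below is the two-dimensional JLD geometry. For $b\to s\ell\ell$, however, one needs statements about individual diagrams, each with its own thresholds, in the presence of a decaying external particle, massless lines, and ultraviolet and infrared divergences. We therefore work directly with Feynman integrals.

Our argument has three steps. First, we construct a change of Feynman parameters that establishes cut-plane analyticity in one light-cone component of the final-state momentum. Second, we specialize to a lightlike momentum, which proves the dispersion relations of Ref.~\cite{HKM} and extends them to all orders. Third, we combine the two light-cone directions to obtain the optimal domain for a massive, stable final state. It follows that triangle diagrams determine the region of possible complex singularities for all topologies. The main text states the results, and the appendices contain the proofs.

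\section{Formalism}
\label{sec:formalism}

We consider $b(p)\to s(k)\gamma^*(q)$ and $B(p)\to K(k)\gamma^*(q)$ on the same footing, with
\begin{equation}
p=q+k,\qquad p^2=M^2>0,\qquad q^2=s,\qquad k^2=t.
\end{equation}
A diagram is any connected, amputated graph with $E$ lines of real masses $m_e\geq0$, $L$ loops, and a polynomial numerator. The external momenta are attached at vertices $v_p$, $v_q$, $v_k$, which may coincide. The weak operator is an ordinary vertex.

A cut is a partition of the vertices into two sets, and its mass is the sum of the $m_e$ over the lines joining them. An $s$-cut separates $v_q$ from $v_p$ and $v_k$, and $t$-cuts and $p$-cuts isolate $v_k$ and $v_p$ in the same way. The only information on the diagram that we use is a pair of numbers $\sth,\tth\geq0$ such that
\begin{equation}
\label{thresholds}
\sum_{s\text{-cut}}m_e\geq\sqrt{\sth},\qquad \sum_{t\text{-cut}}m_e\geq\sqrt{\tth}
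\end{equation}
for all such cuts. Propagators that carry exactly the momentum $q$, such as the $J/\psi$ pole, factorize and may be removed beforehand.

Tensor integrals reduce, with polynomial coefficients, to scalar integrals with shifted indices and dimension~\cite{Tarasov}. Up to factors independent of the kinematics, these take the form
\begin{equation}
\label{integral}
I(\nu;s,t)=\int_\Delta d\alpha\,\prod_e\alpha_e^{\nu_e}\;U^{\nu_U}\,(UV-i0)^{\nu_V},
\end{equation}
where $\Delta$ is the simplex $\alpha_e>0$, $\sum_e\alpha_e=1$. Here $U$ and $UV$ are the Symanzik polynomials, with~\cite{BD,Nakanishi}
\begin{equation}
\label{V}
V=\sum_e\alpha_e\big(m_e^2-\ell_e^2\big)=\sum_e\alpha_em_e^2-a\,s-b\,M^2-c\,t.
\end{equation}
The momenta $\ell_e$ are fixed by momentum conservation and by $\sum\pm\alpha_e\ell_e=0$ around each loop, and $a,b,c\geq0$ are functions of $\alpha$. For real $t$, Eq.~\eqref{integral} thus defines an analytic function for $\Im s>0$, whose boundary value is the physical amplitude. The issue is its continuation to $\Im s<0$. This is nontrivial because $V$ changes sign inside $\Delta$ even for spacelike $s$ once the initial state can decay.

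We treat the exponents $\nu$ as analytic regulators~\cite{Speer}. If all of them have positive real part, written $\Re\nu>0$, the integrand is bounded. The physical values, e.g., $\nu_e=0$, $\nu_U=E-(L+1)d/2$, $\nu_V=Ld/2-E$ with $d=4-2\eps$, are reached by meromorphic continuation. By an FF $F(s)$ we mean any Laurent coefficient of a finite sum of such integrals with coefficients polynomial in $s$. This includes counterterm diagrams. It also includes the functions $F_{1,2}^{(7,9)}$, which are constant linear combinations of the coefficients of $q^\mu$ and $p^\mu$ in the amplitude, see Eq.~(3.4) of Ref.~\cite{AGV}.

Finally, we choose light-cone components $p^\pm=M$, $k^+=Mx$, $k^-=My$, with vanishing transverse momenta, so that
\begin{equation}
\label{lightcone}
t=M^2xy,\qquad s=M^2(1-x)(1-y).
\end{equation}
Both of our results derive from the following property, which is proved in \ref{app:rescaling}.

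\medskip\noindent
\textbf{Lemma.} \emph{Let $\Re\nu>0$ and let $x$ be real. Suppose that $s\leq\sth$ and $t\leq\tth$ for all $y\in[y_1,y_2]$. Then $I$ continues analytically from $(y_1,y_2)$ to the $y$ plane cut along $(-\infty,y_1]$ and $[y_2,\infty)$. It is bounded by a polynomial in $|y|$ and in the inverse distance to the cuts, uniformly for bounded $x$ and locally uniformly in $\nu$. The same holds with $x\leftrightarrow y$.}

\medskip\noindent
No condition is imposed on the $p$-cuts. The reason is familiar from light-front perturbation theory~\cite{Weinberg}: the energy denominators associated with the decay of the initial state do not depend on $y$.

\section{Partonic dispersion relations at any loop order}
\label{sec:partonic}

For $m_s=0$, as in Refs.~\cite{HKM,AGV}, the mass shell $t=0$ contains the entire line $x=0$, on which $s=m_b^2(1-y)$. Only one of the two cuts in the Lemma is present on this line, see \ref{app:rescaling}. After the regulators are removed as described in \ref{app:regulators}, we obtain the following statement.

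\medskip\noindent
\textbf{Result 1.} \emph{For $t=0$, the FFs of every diagram are analytic in $\mathbb{C}\setminus[\sth,\infty)$. For some $C$ and $N$ they satisfy}
\begin{equation}
\label{tempered}
|F(s)|\leq C\,(1+|s|)^N\Big(1+\text{dist}\big(s,[\sth,\infty)\big)^{-1}\Big)^N.
\end{equation}
\emph{For $s_0<\sth$ and sufficiently large $n$ one has}
\begin{align}
\label{DR}
F(s)&=\sum_{j=0}^{n-1}\frac{F^{(j)}(s_0)}{j!}(s-s_0)^j\notag\\
&+\frac{(s-s_0)^n}{2\pi i}\int_{\sth}^\infty ds'\,\frac{\disc F(s')}{(s'-s_0)^n(s'-s)},
\end{align}
\emph{where $\disc F(s)=F(s+i0)-F(s-i0)$ is a tempered distribution.}

\medskip\noindent
Equation~\eqref{DR} follows from Eq.~\eqref{tempered} in the standard way. The bound guarantees that the boundary values exist as tempered distributions, so that the integral is defined for large $n$. It has the same discontinuity as $F$. The difference is then entire and polynomially bounded, hence a polynomial, which becomes the Taylor polynomial when $n$ is raised further. A single subtraction suffices if $\disc F$ is bounded at large $s$ and $F(s)/s\to0$ for $s\to-\infty$.

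At two loops, the classes $(a)$--$(e)$ of Refs.~\cite{HKM,AGV} have $\sth=0$ for $(a)$, $\sth=4m_b^2$ for $(b)$, and $\sth=4m_c^2$ for $(c)$, $(d)$, $(e)$. Result~1 establishes their dispersion relations for all four functions $F_{1,2}^{(7,9)}$ and every value of $m_c$, without a parameterization of the discontinuity. It also defines the integral over the nonintegrable singularity of class $(c)$ at $s=m_b^2$. At higher orders, and for any other local operator, further anomalous thresholds may appear on the unitarity cut, but none can appear off it.

The proof also shows when the discontinuity can have a real part. If no $p$-cut is lighter than $m_b$, then $V\geq0$ for $s<\sth$, see Eq.~\eqref{CS}. The scalar integrals then obey the Schwarz reflection principle, and their discontinuities are purely imaginary. This applies to classes $(b)$ and $(d)$, in which each $p$-cut contains a $b$-quark line. It does not apply to $(a)$ and $(c)$, which are the classes for which real parts were found in Refs.~\cite{HKM,AGV}.

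\section{Extension to the hadronic picture}
\label{sec:hadronic}

For $t>0$ complex singularities do occur. Consider a triangle diagram in which $m_1$ joins $v_p$ and $v_k$, $m_2$ joins $v_p$ and $v_q$, and $m_3$ joins $v_k$ and $v_q$. If
\begin{align}
\label{masses}
m_1+m_2&\leq M, & |m_1-m_3|&\leq\sqrt t,\notag\\
m_2+m_3&\geq\sqrt{\sth}, & m_1+m_3&\geq\sqrt{\tth},
\end{align}
it satisfies Eq.~\eqref{thresholds}, and its anomalous threshold lies at~\cite{MHK}
\begin{align}
\label{splus}
s_+&=M^2+t-\frac{\big(M^2+m_1^2-m_2^2\big)\big(t+m_1^2-m_3^2\big)}{2m_1^2}\notag\\
&-\frac{i}{2m_1^2}\sqrt{-\lambda\big(M^2,m_1^2,m_2^2\big)\,\lambda\big(t,m_1^2,m_3^2\big)},
\end{align}
where $\lambda$ is the K\"all\'en function. We define
\begin{equation}
\T=\big\{s_+:\ m_1,m_2,m_3\geq0\text{ obey Eq.~\eqref{masses}}\big\}.
\end{equation}
For $t<\tth$ the masses range over a compact set on which $2m_1\geq\sqrt{\tth}-\sqrt t>0$. Hence $\T$ is a compact subset of the closed lower half-plane. In \ref{app:completion} and \ref{app:regulators} we prove that no other topology enlarges this region.

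\medskip\noindent
\textbf{Result 2.} \emph{Let $0<t<\tth\leq M^2$ and $0<\sth\leq(M-\sqrt t)^2$. Then}
\begin{equation}
\label{Omega}
\Omega=\mathbb{C}\setminus\big([\sth,\infty)\cup\T\big)
\end{equation}
\emph{is connected, and the FFs of every diagram that satisfies Eq.~\eqref{thresholds} continue from $\Im s>0$ to single-valued analytic functions on $\Omega$.}

\medskip\noindent
The upper limits on $\sth$ and $\tth$ exclude no diagram, since these numbers may always be lowered. Result~2 places the anomalous cuts inside $\T$ along with their branch points. They therefore run differently from the straight lines to $\sth$ chosen in Refs.~\cite{MHK,GG}, which does not affect the physical amplitude.

The region $\T$ cannot be reduced if only the thresholds are known. A triangle diagram has a logarithmic branch point at $s_+$ on the first sheet precisely if
\begin{equation}
m_3M^2+m_2t>(m_2+m_3)\big(m_1^2+m_2m_3\big),
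\end{equation}
see Eq.~(2.13) of Ref.~\cite{MHK}. The right-hand side equals $m_3(m_1+m_2)^2+m_2(m_1-m_3)^2$, so that the condition holds throughout the interior of the convex set of allowed masses. This interior is not empty: it contains $m_1=m_3=\sqrt{\tth}/2+\delta$, $m_2=M-m_1-\delta$ for small $\delta>0$. Complex branch points of actual diagrams are therefore dense in $\T$.

The extent of $\T$ can be bounded in closed form. With $\kappa=\sqrt{\tth}$, we show in \ref{app:bounds} that every $s\in\T$ satisfies
\begin{align}
\big|s-M^2-t\big|&\leq\frac{2M^2\sqrt t}{\kappa-\sqrt t}+M\sqrt t,\label{shrink}\\
|s|&\geq\big(\kappa-\sqrt t\big)\bigg[\frac{M^2}{\kappa+\sqrt t}-\frac{\sqrt t}{2}\bigg].\label{disk}
\end{align}
If $\sth\geq\tth$, then in addition
\begin{equation}
\label{halfplane}
\Re s\geq M^2+t-\frac{(\kappa A-\mu D)^2}{2AD},
\end{equation}
where $\mu=\sqrt{\sth}-\kappa$, $A=M^2-\mu^2$, and $D=\kappa^2-t$.

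By Eq.~\eqref{shrink}, $\T$ contracts to the point $s=M^2$ when $t\to0$ at fixed $\tth$. This is the position of the partonic anomalous threshold of class $(c)$. The correspondence that Ref.~\cite{HKM} traced for individual triangles thus holds for the complex singularities of all diagrams at once.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}\toprule
Lightest $s$-cut & $\sth$ [GeV$^2$] & Bound on $\T$ [GeV$^2$]\\\midrule
$\pi\pi$ & $0.08$ & $|s|\geq6.0$\\
$J/\psi\,\pi\pi$ & $11.4$ & $\Re s\geq12.1$\\
$D\bar D$ & $13.9$ & $\Re s\geq14.1$\\\bottomrule
\end{tabular}
\caption{Bounds on the complex singularities in $B\to K\gamma^*$ at any loop order, from Eqs.~\eqref{disk} and~\eqref{halfplane} with $\kappa=M_K+2M_\pi$. The entries are rounded and refer to $M_B=5.280\GeV$, $M_K=0.496\GeV$, $M_\pi=0.138\GeV$, $M_D=1.867\GeV$, and $M_{J/\psi}=3.097\GeV$.}
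\label{tab:bounds}
\end{table}

For $B\to K\gamma^*$, the lines in a $t$-cut carry either bottom flavor or the quantum numbers of the kaon. The one-kaon state is amputated and $K\pi$ is forbidden by parity, so that $\kappa=M_K+2M_\pi$ for all strong-interaction diagrams. Equation~\eqref{disk} becomes
\begin{equation}
|s|\geq\frac{M_\pi M_B^2}{M_K+M_\pi}-M_\pi M_K\simeq6.0\GeV^2.
\end{equation}
Within this radius, every hadronic diagram is analytic apart from the unitarity cut. The entire spacelike axis also belongs to $\Omega$.

For the charm loop it is customary to neglect the Zweig-suppressed light intermediate states in the $s$ channel~\cite{AGV}. Equation~\eqref{halfplane} then gives the last two rows of Table~\ref{tab:bounds}, which allow for arbitrary exchanges of light mesons elsewhere in the diagram. In both cases the whole half-plane $\Re s<\sth$ is free of singularities, apart from the factorized charmonium poles. For $D\bar D$ the margin is small, and comparable to isospin-breaking effects in the masses. This half-plane contains the OPE region, the low-$q^2$ bins, and the $J/\psi$. Once the poles are removed, an expansion in $(s-s_0)/(2\sth-s_0-s)$ therefore converges for each such diagram at all real $s<\sth$.

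The stability condition $t<\tth$ is essential. For $B\to K^*\gamma^*$, the triangle with a $K\pi$ cut has $s_+=-57.8\GeV^2$~\cite{MHK}, and Result~2 applies only to diagrams whose $t$-cuts are all heavier than $M_{K^*}$, such as loops of charmed mesons. A massive on-shell strange quark that emits a gluon has $t=\tth$ and is not covered either.

\section{Conclusions}

We determined where the nonlocal $b\to s\ell\ell$ FFs can be singular, for diagrams of arbitrary topology. For $m_s=0$, every partonic diagram satisfies a dispersion relation along its unitarity cut. This turns the numerical two-loop observation of Ref.~\cite{HKM} into an exact statement at all orders. For a stable final-state meson, the complex singularities of all diagrams are confined to the region $\T$ filled by triangle diagrams. This region is optimal for given normal thresholds and contracts to the partonic branch point in the massless limit. For $B\to K\ell\ell$ it stays away from both the spacelike axis and the low-$q^2$ region, so that anomalous thresholds cannot obstruct the continuation between them at any order.

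These statements hold diagram by diagram, and we make no claim about the convergence of the sum over diagrams. They concern the location of anomalous contributions, whose size still has to be estimated dynamically. They do provide a domain, Eq.~\eqref{Omega}, on which parameterizations can be built without enumerating the rescattering processes.

\appendix

\section{Light-cone rescaling of the Feynman parameters}
\label{app:rescaling}

We prove the Lemma using the analogy between Feynman graphs and electrical networks~\cite{BD}. The electrical potential plays the role of light-front time; see Ref.~\cite{Schmidt} for the relation between the two formalisms. Throughout, $\Re\nu>0$ and $x$ is real and fixed.

\paragraph{Decomposition of $V$}
The numbers $j_e=\ell_e^+/M$ are the currents in a network with resistances $\alpha_e$, when currents $1$, $-x$, and $-(1-x)$ are fed in at $v_p$, $v_k$, and $v_q$. Hence there are potentials $\tau_w$ such that $\alpha_ej_e=\tau_{w'}-\tau_w$ for a line from vertex $w$ to vertex $w'$. We write $\tau_p$, $\tau_k$, $\tau_q$ for the potentials of the external vertices.

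For generic $\tau$ between the smallest and the largest potential, the vertices with $\tau_w<\tau$ define a cut $\mathcal{C}(\tau)$. Let $MJ^\pm(\tau)$ be the light-cone components of the external momentum that enters these vertices. All currents cross the cut in the same direction, so that
\begin{equation}
J^+(\tau)=\sum_{e\in\mathcal{C}(\tau)}|j_e|>0.
\end{equation}
Moreover, $\sum_e\alpha_e\ell_e^2=M\sum_e(\tau_{w'}-\tau_w)\ell_e^-=M^2\int d\tau\,J^-(\tau)$. Inserting this into Eq.~\eqref{V} gives
\begin{align}
V&=\sum_{j_e=0}\alpha_em_e^2+\int d\tau\,g(\tau),\notag\\
g(\tau)&=\sum_{e\in\mathcal{C}(\tau)}\frac{m_e^2}{|j_e|}-M^2J^-(\tau),
\end{align}
and the Cauchy--Schwarz inequality yields
\begin{equation}
\label{CS}
J^+g\geq\bigg(\sum_{e\in\mathcal{C}(\tau)}m_e\bigg)^2-M^2J^+J^-.
\end{equation}

Let $S$ be the interval between $\tau_k$ and $\tau_q$, and write $V=V_0+V_1$ with $V_1=\int_Sd\tau\,g$. Outside $S$, the vertices $v_k$ and $v_q$ lie on the same side of the cut, so that $V_0$ is real and independent of $y$. Inside $S$, the cut is either an $s$-cut with $M^2J^+J^-=s$ or a $t$-cut with $M^2J^+J^-=t$. Therefore
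\begin{equation}
V_1\geq0\quad\text{for }y\in[y_1,y_2],\qquad \frac{\partial V_1}{\partial y}=M^2(\tau_q-\tau_k).
\end{equation}
The part of $\Delta$ with $\tau_k=\tau_q$ contributes a constant to $I$. On the part with $\tau_k>\tau_q$ we set $z=y-y_2$, and on the part with $\tau_k<\tau_q$ we set $z=y_1-y$. Let $\Delta'$ be either of these two parts. On it,
\begin{equation}
V_1=\omega-\chi z,\qquad\omega\geq0,\qquad\chi=M^2|\tau_k-\tau_q|>0.
\end{equation}
Since $|j_e|\leq1+|x|$, the potentials differ by at most $1+|x|$ on $\Delta$. Thus $V_0$, $\omega$, and $\chi$ are bounded, uniformly for bounded $x$. The integral $I'(z)$ over $\Delta'$ is analytic for $\Im z>0$, and it is continuous up to the real axis, where it reproduces the prescription $V-i0$. It remains to continue $I'$ to $\mathbb{C}\setminus[0,\infty)$.

\paragraph{Change of variables}
For $j_e\neq0$, let $\beta_e|j_e|$ be the length of the part of $S$ that lies between the potentials of the two ends of $e$. For $j_e=0$, let $\beta_e=0$. Then $0\leq\beta_e\leq\alpha_e$. For $\rho>0$ define
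\begin{equation}
\Phi_\rho(\alpha)=\alpha+(\rho-1)\beta(\alpha).
\end{equation}
Kirchhoff's laws for the resistances $\Phi_\rho(\alpha)$ are solved by the original currents, with the potential axis stretched by the factor $\rho$ on $S$. Thus $\Phi_\rho$ preserves the currents and the ordering of the potentials. It is homogeneous of degree one, has the inverse $\Phi_{1/\rho}$, and satisfies
\begin{equation}
\label{Vrho}
V\big(\Phi_\rho(\alpha)\big)=V_0+\rho\,(\omega-\chi z).
\end{equation}

Each potential difference is a rational function of $\alpha$, which vanishes either identically or on a closed null set. After removal of these null sets, $\Phi_\rho$ is a diffeomorphism of the cone over $\Delta'$ onto itself. Its Jacobian $\mathcal{J}_\rho(\alpha)$ is a polynomial in $\rho$ of degree at most $E$. It is positive for $\rho>0$, since it cannot vanish there and $\mathcal{J}_1=1$. For any integrable $f$ that is homogeneous of degree $-E$,
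\begin{equation}
\label{change}
\int_{\Delta'}d\alpha\,f(\alpha)=\int_{\Delta'}d\alpha\,\mathcal{J}_\rho(\alpha)\,f\big(\Phi_\rho(\alpha)\big).
\end{equation}
Indeed, an integral of this type over $\Delta'$ equals the integral over the part $0<\log H<1$ of the cone, for any positive $H$ that is homogeneous of degree one. One takes $H=\sigma\equiv\sum_e\alpha_e$ on the left and $H=\sigma\circ\Phi_\rho$ on the right.

The choice $f=\sigma^{-E}$ gives $\int_{\Delta'}\mathcal{J}_\rho\leq\text{vol}\,\Delta$ for $0<\rho\leq1$. We now apply Lagrange interpolation at $E+1$ fixed points of $(0,1]$. It shows that, for $\rho$ in any bounded subset of $\mathbb{C}$, $|\mathcal{J}_\rho|$ is dominated by a function whose integral is bounded independently of $x$.

\paragraph{Rotation}
Let $f$ be the integrand of Eq.~\eqref{integral}, multiplied by the power of $\sigma$ that makes it homogeneous of degree $-E$. Under $\Phi_\rho$, each $\alpha_e$ and $\sigma$ are multiplied by a factor $1-w+\rho w$ with some $w\in[0,1]$. Likewise, $U=\det\sum_e\alpha_en_en_e^T$, where the real vector $n_e$ specifies the loop momenta on line $e$. Since $0\leq\beta_e\leq\alpha_e$, simultaneous diagonalization shows that $U$ is multiplied by $L$ such factors. Their powers are analytic for $\rho\notin(-\infty,0]$, and
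\begin{equation}
\label{cosine}
\cos\frac\theta2\leq\big|1-w+e^{-i\theta}w\big|\leq1,\qquad0\leq\theta<\pi.
\end{equation}
The imaginary part of Eq.~\eqref{Vrho} is $\omega\,\Im\rho-\chi\,\Im(\rho z)$, which is negative for
\begin{equation}
\label{region}
-\pi<\arg\rho\leq0,\qquad\Im(\rho z)>0.
\end{equation}
By dominated convergence, the right-hand side of Eq.~\eqref{change} defines a function $G(\rho,z)$ that is continuous on the region~\eqref{region} and analytic in its interior. For $\Im z>0$ it equals $I'(z)$ for all $\rho>0$, and hence for $-\arg z<\arg\rho\leq0$.

Consequently, $G(e^{-i\theta},z)$ continues $I'$ to the half-plane $\theta<\arg z<\theta+\pi$. For $0<\theta<\pi$ these half-planes cover $\mathbb{C}\setminus[0,\infty)$. Any two of them overlap in a sector that meets $\Im z>0$, so that the continuations agree. For given $\arg z\in(0,2\pi)$ we choose $\theta=\frac12\arg z$, for which
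\begin{equation}
\cos\frac\theta2\geq\frac12\sin\theta\geq\frac{\text{dist}\big(z,[0,\infty)\big)}{4|z|}.
\end{equation}
Together with Eq.~\eqref{cosine} and $|V_0+\rho(\omega-\chi z)|\leq C(1+|z|)$, this gives the polynomial bound. All estimates are locally uniform in $\nu$, so that the continuation is analytic in $\nu$ as well. This proves the Lemma.

\paragraph{Lightlike case}
For $x=0$ the only source is $v_p$ and the only sink is $v_q$, so that all potentials lie in $[\tau_p,\tau_q]$. The part of $\Delta$ with $\tau_k>\tau_q$ is empty, and $S$ contains only $s$-cuts. We may take $y_1=1-\sth/M^2$, which gives $z=(s-\sth)/M^2$. This proves the analyticity and the bound in Result~1 for $\Re\nu>0$. The cuts outside $S$ are $p$-cuts with $J^\pm=1$. If none of them is lighter than $M$, Eq.~\eqref{CS} gives $V_0\geq0$, as used in Sec.~\ref{sec:partonic}.

\section{Analytic completion}
\label{app:completion}

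We prove Result~2 for $\Re\nu>0$, in units $M=1$. In the real $(x,y)$ plane define the closed sets
\begin{align}
C_t&=\{x,y>0:\ xy\geq\tth\},\notag\\
C_s&=\{x,y<1:\ (1-x)(1-y)\geq\sth\}.
\end{align}
The set $C_t$ is stable under increasing $x$ or $y$, and $C_s$ under decreasing them. Since $\sth,\tth\leq1$, the quadrant $x,y<0$ lies in $C_s$ and the quadrant $x,y>1$ lies in $C_t$. Outside $C_s\cup C_t$, both invariants in Eq.~\eqref{lightcone} are therefore below their thresholds.

We call a rectangle $Q=[x_1,x_2]\times[y_1,y_2]$ \emph{free} if $P_1=(x_1,y_1)\notin C_s$ and $P_2=(x_2,y_2)\notin C_t$. A free rectangle avoids $C_s\cup C_t$, so that the Lemma applies to all its horizontal and vertical segments.

\paragraph{Continuation from a rectangle}
The variables
\begin{equation}
\zeta=\log\frac{x-x_1}{x_2-x},\qquad\zeta'=\log\frac{y-y_1}{y_2-y}
\end{equation}
map the two cut planes onto the strips $|\Im\zeta|<\pi$ and $|\Im\zeta'|<\pi$. By the Lemma, $I$ is analytic in either strip when the other variable is real, and it grows at most exponentially in closed substrips. Consider the Fourier transform of $e^{-\zeta^2-\zeta'^2}I$, with conjugate variables $\eta$ and $\eta'$. Shifting one contour at a time bounds it by
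\begin{equation}
C_\delta\exp\big[-(\pi-\delta)\max\big(|\eta|,|\eta'|\big)\big]
\end{equation}
for every $\delta>0$. The inverse transform then continues $I$ from the interior of $Q$ to a function $I_Q$ that is analytic on
\begin{equation}
\label{DQ}
D_Q=\big\{|\Im\zeta|+|\Im\zeta'|<\pi\big\}
\end{equation}
and analytic in $\nu$. This is a case of the Malgrange--Zerner theorem~\cite{Epstein}.

We parameterize the mass shell by $(x_0,y_0)$ with $y_0=t/x_0$, so that $s=1+t-x_0-t/x_0$. The region $\Im x_0>0$, $|x_0|>\sqrt t$ is mapped conformally onto $\Im s<0$. We call a point $x_0$ with $\Im x_0>0$ \emph{covered} if $(x_0,y_0)\in D_Q$ for some free $Q$. For real $(x,y)$ define
\begin{equation}
\varphi(x,y)=\arg(x_0-x)+\arg(\bar y_0-y).
\end{equation}
Each term increases strictly from $0$ to $\pi$ as a function of its variable. Since $\Im\zeta=\pi-\arg(x_0-x_2)+\arg(x_0-x_1)$, and similarly for $|\Im\zeta'|$, the condition $(x_0,y_0)\in D_Q$ reads
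\begin{equation}
\label{covered}
\varphi(P_2)-\varphi(P_1)>\pi.
\end{equation}
This inequality by itself implies $x_1<x_2$ and $y_1<y_2$. Hence $x_0$ is covered if and only if Eq.~\eqref{covered} holds for some $P_1\notin C_s$ and $P_2\notin C_t$.

\paragraph{Points that are not covered}
Suppose that $x_0$ is not covered. The supremum of $\varphi$ outside $C_t$ exceeds $\pi$, as is seen for $y=0$, $x\to\infty$. The infimum outside $C_s$ is below $\pi$, as is seen for $y=1$, $x\to-\infty$. By assumption they differ by at most $\pi$. Thus there is a $\gamma\in(0,\pi)$ such that
\begin{equation}
\label{levels}
\{\varphi\leq\gamma\}\subset C_s,\qquad\{\varphi\geq\gamma+\pi\}\subset C_t,
\end{equation}
where we used that $C_s$ and $C_t$ are closed. The level sets $\varphi=\gamma$ and $\varphi=\gamma+\pi$ together form the real zero set of
\begin{align}
&e^{-i\gamma}(x_0-x)(\bar y_0-y)-e^{i\gamma}(\bar x_0-x)(y_0-y)\notag\\
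&\qquad\equiv-2i\sin\gamma\,\big[(x-u)(y-v)-m_3^2\big],
\end{align}
which defines real numbers $u$, $v$, $m_3^2$. This polynomial vanishes at $(x_0,y_0)$, so that
\begin{equation}
\label{hyperbola}
(x_0-u)(y_0-v)=m_3^2.
\end{equation}
The two factors lie in opposite half-planes, and therefore $m_3^2>0$. The level sets are thus the lower and the upper branch of a hyperbola.

The upper branch lies in $C_t$, which requires $u,v\geq0$, and the infimum of $xy$ on it is $(\sqrt{uv}+m_3)^2$. Treating the lower branch in the same way, we find that the branches lie in $C_t$ and $C_s$ if and only if
\begin{equation}
\label{admissible}
u,v\in[0,1],\quad m_1+m_3\geq\sqrt{\tth},\quad m_2+m_3\geq\sqrt{\sth},
\end{equation}
where $m_1^2=uv$ and $m_2^2=(1-u)(1-v)$. These are the admissible hyperbolas of Refs.~\cite{JLD,BMS}.

Conversely, suppose that Eqs.~\eqref{hyperbola} and~\eqref{admissible} hold. On the real hyperbola one has
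\begin{equation}
(x_0-x)(\bar y_0-y)=-\frac{m_3^2\,|x_0-x|^2}{(\bar x_0-u)(x-u)},
\end{equation}
so that $\varphi$ equals $\gamma=\arg(x_0-u)$ on the lower branch and $\gamma+\pi$ on the upper one. Every line $x-y=\text{const}$ meets both branches. Monotonicity then gives Eq.~\eqref{levels}, and $x_0$ is not covered. In particular, no point of the semicircle $|x_0|=\sqrt t$ is covered, as follows from $u=v=1$ and $m_3=|1-x_0|\geq1-\sqrt t\geq\sqrt{\sth}$.

We now solve Eq.~\eqref{hyperbola}, which reads $vx_0+uy_0=t+m_1^2-m_3^2$. Its imaginary part gives
\begin{equation}
\label{ratio}
v|x_0|^2=ut.
\end{equation}
The case $u=v=0$ would imply $m_1+m_3=\sqrt t$, in conflict with $t<\tth$. For $|x_0|>\sqrt t$ we therefore have $u>v>0$. The numbers $vx_0$ and $uy_0$ are complex conjugates of modulus $m_1\sqrt t$, so that
\begin{equation}
\label{x0}
2vx_0=t+m_1^2-m_3^2+i\sqrt{-\lambda\big(t,m_1^2,m_3^2\big)},
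\end{equation}
and $\Im x_0>0$ requires $|m_1-m_3|<\sqrt t$. Furthermore,
\begin{equation}
\label{uv}
u+v=1+m_1^2-m_2^2,\qquad u-v=\lambda^{1/2}\big(1,m_1^2,m_2^2\big),
\end{equation}
and $m_1+m_2<1$ by the Cauchy--Schwarz inequality. Inserting Eqs.~\eqref{x0} and~\eqref{uv} into $x_0+y_0=(u\cdot vx_0+v\cdot uy_0)/m_1^2$ gives $s=s_+$, with masses that obey Eq.~\eqref{masses}. Conversely, any such masses with $\Im s_+<0$ define a solution of Eqs.~\eqref{hyperbola} and~\eqref{admissible} through Eqs.~\eqref{x0} and~\eqref{uv}. We conclude that a point with $\Im s<0$ is covered if and only if $s\notin\T$.

\paragraph{Single-valuedness}
Suppose that the free rectangles with corners $(P_1,P_2)$ and $(P_1',P_2')$ both cover $x_0$. Adding the two inequalities~\eqref{covered} shows that $(P_1,P_2')$ or $(P_1',P_2)$ covers $x_0$ as well. It is therefore enough to compare rectangles $Q$ and $Q'$ that share a corner, which by symmetry we take to be $P_1$.

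In the variables $X=-1/(x-x_1)$ and $Y=-1/(y-y_1)$, the domain~\eqref{DQ} becomes
\begin{equation}
|\arg(X_2-X)|+|\arg(Y_2-Y)|<\pi,
\end{equation}
where $(X_2,Y_2)$ is the image of $P_2$. This condition is preserved when $\Re X$ and $\Re Y$ are decreased. Once they are sufficiently negative, it is also preserved when the imaginary parts are scaled to zero. Hence $(x_0,y_0)$ is connected to the interior of $Q\cap Q'$ within $D_Q\cap D_{Q'}$, and $I_Q(x_0,y_0)=I_{Q'}(x_0,y_0)$. The functions $I_Q$ thus define a single analytic function on $\{\Im s<0\}\setminus\T$.

A real value $s<\sth$ corresponds to a real point $(x,t/x)$ with $x>\sqrt t$, which lies outside $C_s\cup C_t$. A small rectangle $Q$ around it is free, and $I_Q$ is analytic in a full complex neighborhood of the point. On the real axis, $I_Q$ coincides with the boundary value of Eq.~\eqref{integral} from $\Im s>0$. It therefore joins the functions in the two half-planes analytically.

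\paragraph{Connectedness}
Let $Q$ cover a point with $\Im s<0$. As a function of $x_0$, the expression $\varphi(P_2)-\varphi(P_1)-\pi$ is bounded and harmonic in the upper half-plane. Apart from finitely many points, its boundary value is $\pi$ where $(x_0,t/x_0)\in Q$, and it is nonpositive elsewhere. By the maximum principle, every component of the set where it is positive reaches a boundary point of the first kind, at which $s<\sth$. Such a component consists of covered points and cannot cross the semicircle $|x_0|=\sqrt t$. Every point of $\{\Im s<0\}\setminus\T$ is thus connected to $(-\infty,\sth)$ within $\Omega$, which completes the proof.

\section{Removal of the regulators}
\label{app:regulators}

Fix $t$, and let $\Omega$ denote the connected domain of Result~1 or Result~2. We have shown that $I$ is analytic on $\{\Re\nu>0\}\times\Omega$. We continue in $\nu$ by Bernstein's method~\cite{Bernstein}, using the following theorem~\cite{Sabbah,Bahloul}. Let $f_1,\ldots,f_r$ be polynomials in $\alpha$ with coefficients in $\mathbb{C}[s]$. Then there are nonzero polynomials $h\in\mathbb{C}[s]$ and $B\in\mathbb{Q}[\nu]$, and a differential operator $\mathcal{D}$ in $\alpha$ with coefficients polynomial in $\alpha$, $\nu$, and $s$, such that
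\begin{equation}
\label{BS}
h(s)\,B(\nu)\prod_jf_j^{\nu_j}=\mathcal{D}\prod_jf_j^{\nu_j+1}.
\end{equation}

We apply this to $\alpha_1,\ldots,\alpha_E$, $U$, and $UV$ on the hyperplane $\sigma=1$. If $a\equiv0$ in Eq.~\eqref{V}, the integral does not depend on $s$ and there is nothing to prove. Otherwise $UV\neq0$ inside $\Delta$ for $\Im s>0$, and for large $\Re\nu$ we may integrate Eq.~\eqref{BS} by parts without boundary terms. After $n$ iterations we obtain a finite sum
\begin{equation}
\label{recursion}
h(s)^nB_n(\nu)\,I(\nu;s,t)=\sum_lR_l(\nu,s)\,I(\nu+l;s,t).
\end{equation}
Here $B_n$ is a product of shifted copies of $B$, the $R_l$ are polynomials, and all components of the integer vectors $l$ are at least $n$.

By the identity theorem, Eq.~\eqref{recursion} holds on $\{\Re\nu>0\}\times\Omega$. Its right-hand side is analytic on the larger set $\{\Re\nu>-n\}\times\Omega$. At a zero of $h$ in $\Omega$, it vanishes at least to the same order as $h^n$ when $\Re\nu>0$, and hence for all $\nu$. Therefore $B_nI$ is analytic on $\{\Re\nu>-n\}\times\Omega$.

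For $t=0$, the right-hand side of Eq.~\eqref{recursion} obeys a bound of the form~\eqref{tempered}. Division by $h^n$ preserves this form. A zero of $h$ on the cut is at least as far from $s$ as the cut itself, and near any other zero the quotient is analytic and thus bounded.

Since $B_n$ does not depend on $s$, the Laurent coefficients of $I$ are Cauchy integrals over compact cycles in $\nu$ that avoid $B_n=0$ and do not depend on $s$. This applies to the expansion in $\eps$, preceded if necessary by an expansion in an auxiliary regulator along a generic direction in $\nu$. The coefficients inherit the analyticity in $\Omega$ and the bound. This establishes Results~1 and~2 for divergent diagrams as well.

\section{Bounds on the anomalous region}
\label{app:bounds}

By continuity it suffices to consider points of $\T$ with $\Im s<0$. We first set $M=1$ and $r=\kappa/\sqrt t>1$. Equations~\eqref{hyperbola} and~\eqref{ratio} give $m_1=\sqrt t\,u/|x_0|$ and $m_3=\sqrt t\,|x_0-u|/|x_0|$, so that $m_1+m_3\geq\kappa$ implies
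\begin{equation}
r|x_0|\leq u+|x_0-u|\leq1+|1-x_0|.
\end{equation}
Hence $|x_0|\leq2/(r-1)$, and together with $|y_0|\leq\sqrt t$ this proves Eq.~\eqref{shrink}. It also follows that
\begin{align}
|s|&=|1-x_0|\,|1-y_0|\notag\\
&\geq\max\big(1-|x_0|,\,r|x_0|-1\big)\bigg(1-\frac{t}{|x_0|}\bigg).
\end{align}
The right-hand side decreases for $\sqrt t\leq|x_0|\leq2/(r+1)$ and increases beyond. Its value at $|x_0|=2/(r+1)$ is Eq.~\eqref{disk}.

For Eq.~\eqref{halfplane} we restore $M$ and write $\Re s_+=M^2+t-W$. With $m_+=m_1+m_2$ and $m_-=m_1-m_3$,
\begin{equation}
W=\bigg[\frac{M^2-m_+^2}{m_1}+2m_+\bigg]\bigg[\frac{t-m_-^2}{2m_1}+m_-\bigg].
\end{equation}
We may assume $W>0$, in which case both brackets are positive. Lowering $m_1$ and $m_3$ while raising $m_2$ by the same amount leaves $m_\pm$ and $m_2+m_3$ unchanged and does not decrease $W$. We may thus take $m_1+m_3=\kappa$. By Eq.~\eqref{splus}, lowering $m_2$ to $\sqrt{\sth}-m_3=\mu+m_1\geq0$ does not decrease $W$ either. For these masses,
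\begin{equation}
W=\frac12\bigg(\frac{A}{m_1}-2\mu\bigg)\bigg(2\kappa-\frac{D}{m_1}\bigg)\leq\frac{(\kappa A-\mu D)^2}{2AD},
\end{equation}
where the last step maximizes a quadratic polynomial in $1/m_1$. This proves Eq.~\eqref{halfplane}.

\begin{thebibliography}{99}

\bibitem{LHCb} R.~Aaij et al.\ (LHCb Collaboration), arXiv:2603.12477.

\bibitem{KMPW} A.~Khodjamirian, T.~Mannel, A.~A.~Pivovarov, and Y.-M.~Wang, JHEP \textbf{09}, 089 (2010).

\bibitem{Bobeth} C.~Bobeth, M.~Chrzaszcz, D.~van Dyk, and J.~Virto, Eur.\ Phys.\ J.\ C \textbf{78}, 451 (2018).

\bibitem{GvDV} N.~Gubernari, D.~van Dyk, and J.~Virto, JHEP \textbf{02}, 088 (2021).

\bibitem{Ciuchini} M.~Ciuchini, M.~Fedele, E.~Franco, A.~Paul, L.~Silvestrini, and M.~Valli, Phys.\ Rev.\ D \textbf{107}, 055036 (2023).

\bibitem{MHK} S.~Mutke, M.~Hoferichter, and B.~Kubis, JHEP \textbf{07}, 276 (2024), arXiv:2406.14608.

\bibitem{LMS} W.~Lucha, D.~Melikhov, and S.~Simula, Phys.\ Rev.\ D \textbf{75}, 016001 (2007) [Erratum: \textbf{92}, 019901 (2015)].

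\bibitem{IMS} M.~A.~Ivanov, D.~Melikhov, and S.~Simula, arXiv:2608.18894.

\bibitem{GG} A.~Gopal and N.~Gubernari, arXiv:2412.04388.

\bibitem{HKM} M.~Hoferichter, B.~Kubis, and S.~Mutke, arXiv:2604.01284.

\bibitem{AGV} H.~M.~Asatrian, C.~Greub, and J.~Virto, JHEP \textbf{04}, 012 (2020), arXiv:1912.09099.

\bibitem{KW} G.~K\"all\'en and A.~S.~Wightman, Mat.\ Fys.\ Skr.\ Dan.\ Vid.\ Selsk.\ \textbf{1}, No.~6 (1958).

\bibitem{DLZ} M.~Dimou, J.~Lyon, and R.~Zwicky, arXiv:1212.2242.

\bibitem{JLD} R.~Jost and H.~Lehmann, Nuovo Cim.\ \textbf{5}, 1598 (1957); F.~J.~Dyson, Phys.\ Rev.\ \textbf{110}, 1460 (1958).

\bibitem{BMS} J.~Bros, A.~Messiah, and R.~Stora, J.\ Math.\ Phys.\ \textbf{2}, 639 (1961); J.~Bros, C.~Itzykson, and F.~Pham, Ann.\ Inst.\ H.~Poincar\'e A \textbf{5}, 1 (1966).

\bibitem{Oehme} R.~Oehme, Phys.\ Rev.\ \textbf{111}, 1430 (1958); \textbf{117}, 1151 (1960).

\bibitem{Tarasov} O.~V.~Tarasov, Phys.\ Rev.\ D \textbf{54}, 6479 (1996).

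\bibitem{BD} J.~D.~Bjorken and S.~D.~Drell, \emph{Relativistic Quantum Fields} (McGraw-Hill, 1965), Ch.~18.

\bibitem{Nakanishi} N.~Nakanishi, \emph{Graph Theory and Feynman Integrals} (Gordon and Breach, 1971).

\bibitem{Speer} E.~R.~Speer, J.\ Math.\ Phys.\ \textbf{9}, 1404 (1968).

\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ \textbf{150}, 1313 (1966).

\bibitem{Schmidt} M.~G.~Schmidt, Phys.\ Rev.\ D \textbf{9}, 408 (1974).

\bibitem{Epstein} H.~Epstein, in \emph{Axiomatic Field Theory}, edited by M.~Chr\'etien and S.~Deser (Gordon and Breach, 1966).

\bibitem{Bernstein} I.~N.~Bernstein, Funct.\ Anal.\ Appl.\ \textbf{6}, 273 (1972).

\bibitem{Sabbah} C.~Sabbah, Compositio Math.\ \textbf{62}, 283 (1987); \textbf{64}, 213 (1987).

\bibitem{Bahloul} R.~Bahloul, Proc.\ Japan Acad.\ Ser.\ A \textbf{79}, 146 (2003).

\end{thebibliography}

\end{document}
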